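# Short proofs for colorings by translates in the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, Catalá, Hancock, Kabela, Král', Lamaison and Vena proved three principal theorems on the gyrochromatic number. It can be computed in any torus or through finite abelian groups, its defining supremum need not be attained, and it can lie strictly between the fractional and circular chromatic numbers. We give simpler proofs of all three at full strength. The first follows from one averaging argument with base-$L$ digits. For the second, we show that an optimal coloring would embed $\mathbb Z_5^2$ in a circle. The third needs no substantial outside result except the Borsuk–Ulam theorem.

## 1. Introduction

Graphs are finite and simple. Let $Z$ be a compact abelian group with Haar probability measure $\mu$. A Borel set $A\subseteq Z$ is a *base* for a graph $G$, with *shifts* $f:V(G)\to Z$, if
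$$(A+f(u))\cap(A+f(v))=\emptyset\qquad\text{for every edge }uv.$$
Let $\sigma_Z(G)$ be the supremum of the measures of bases. The *gyrochromatic number* is $\chi_g(G)=1/\sigma_{\mathbb T}(G)$, where $\mathbb T=\mathbb R/\mathbb Z$. Bases were introduced by Avila and Candela [2], and $\chi_g$ was introduced in [1].

The circular chromatic number $\chi_c(G)$ is the least $z$ for which some $g:V(G)\to[0,z)$ satisfies $1\le |g(u)-g(v)|\le z-1$ on every edge. The fractional chromatic number $\chi_f(G)$ is the least total weight of a nonnegative weighting of independent sets that covers each vertex with weight at least 1. All three parameters are monotone under graph homomorphisms.

The principal results of [1] are the following.

**Theorem 1 (universality; [1, Theorems 2, 4, 10 and Corollaries 11, 12]).** *For every graph $G$ and every $d\ge1$,*
$$\sigma_{\mathbb T}(G)=\sigma_{\mathbb T^d}(G)=\lim_{N\to\infty}\sigma_{\mathbb Z_N}(G)=\sup_N\sigma_{\mathbb Z_N}(G)=\sup_Z\sigma_Z(G),$$
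*where $Z$ ranges over finite abelian groups. Consequently, $\chi_g(G)$ is the infimum of $\chi_f(C)$ over the Cayley graphs $C$ of finite abelian groups that admit a homomorphism from $G$. Cyclic groups give the same infimum.*

Let $G_5$ be the graph on $\mathbb Z_5^2$ in which $u$ and $v$ are adjacent when some coordinate of $u-v$ is $\pm2$.

**Theorem 2 (non-attainment; [1, Proposition 16 and Theorem 20]).** *We have $\sigma_{\mathbb T}(G_5)=4/25$, but $G_5$ has no base of measure $4/25$ in $\mathbb T$.*

**Theorem 3 (separation; [1, Theorem 13]).** *There are graphs $X_k$, $k\ge2$, such that*
$$\chi_f(X_k)<\chi_g(X_k)<\chi_c(X_k)=k+2\qquad\text{and}\qquad\lim_{k\to\infty}\chi_g(X_k)=2.$$

In [1], the second inequality of Theorem 3 is stated with $\le$.

### Previous proofs and what is new

The proofs in [1] are the only previous proofs of these theorems known to me. The contribution of this paper is the following simpler arguments. No result of [1] or [2] is assumed.

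- **Theorem 1.** The proof in [1] approximates a base by finitely many arcs, rounds the shifts and deletes overlaps. It extends this to tori, then uses the prime number theorem, the Chinese remainder theorem and the structure theorem for finite abelian groups. We replace all of this by one inequality, Lemma 4. It holds for every compact abelian group and gives a rate of convergence.

- **Theorem 2.** The proof in [1] cuts the circle into 25 cells and determines how the shifts move the individual cells (Lemmas 17–19 there). It finishes with ergodicity and a calculation with powers of 5. We show directly that the shifts are additive modulo the periods of the base. The argument also shows that no fixed torus contains optimal bases for all graphs.

- **Theorem 3.** The proof in [1] uses the Erdős–Ko–Rado theorem with its equality case. It also uses Chen's theorem [4] that $\chi_c=\chi$ for Kneser graphs, which strengthens Lovász's theorem [8]. We replace these by two short elementary lemmas and a weak form of Lovász's bound, which we prove.

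The one substantial theorem we quote, and only for Theorem 3, is the **Borsuk–Ulam theorem** [9]: every continuous map $F:S^t\to\mathbb R^t$ satisfies $F(p)=F(-p)$ for some $p$.

## 2. Universality

Averaging over a box of integer combinations of the shifts is a standard device. In [2, §3.2] it is combined with a Rokhlin lemma and Kronecker's theorem. Here we simply read the points of the box as digit strings.

**Lemma 4.** *Let $G$ have $n$ vertices and let $Z$ be a compact abelian group. For all integers $L\ge2$ and $N\ge L^n$,*
$$\sigma_{\mathbb Z_N}(G)\ \ge\ \Big(1-\frac1L\Big)^n\Big(1-\frac{L^n}{N}\Big)\,\sigma_Z(G).$$

*Proof.* Let $V(G)=\{0,\dots,n-1\}$, and let $A\subseteq Z$ be a base with shifts $f$. For an integer $k\ge0$, let $k_0,\dots,k_{n-1}$ be its $n$ lowest digits in base $L$, and put
$$\pi(k)=\sum_v k_vf(v)\in Z.$$
Let $D$ be the set of integers $0\le k<L^n\lfloor N/L^n\rfloor$ for which none of these digits is $L-1$. Adding $L^v$ to $k\in D$ causes no carry, so
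$$k+L^v<N\qquad\text{and}\qquad \pi(k+L^v)=\pi(k)+f(v).$$

For $x\in Z$, put $B_x=\{k\in D: x+\pi(k)\in A\}$. The set $B_x+L^v$ lies in $\{0,\dots,N-1\}$, and $k\mapsto x+\pi(k)$ maps it into $A+f(v)$. These sets are therefore disjoint modulo $N$ for adjacent vertices. So $B_x$ is a base in $\mathbb Z_N$, with shifts $v\mapsto L^v$. Its average size over $x$ is
$$|D|\,\mu(A)=(L-1)^n\lfloor N/L^n\rfloor\,\mu(A)\ \ge\ (1-1/L)^n(N-L^n)\,\mu(A).\qquad\square$$

*Proof of Theorem 1.* A base $B\subseteq\mathbb Z_N$ gives the base $B/N+[0,1/N)\subseteq\mathbb T$. A base $A\subseteq\mathbb T$ gives the base $A\times\mathbb T^{d-1}\subseteq\mathbb T^d$. Both operations preserve measure. Letting $N\to\infty$ and then $L\to\infty$ in Lemma 4, we obtain, for every compact abelian $Z$,
$$\sigma_Z(G)\le\liminf_{N\to\infty}\sigma_{\mathbb Z_N}(G)\le\sup_N\sigma_{\mathbb Z_N}(G)\le\sigma_{\mathbb T}(G)\le\sigma_{\mathbb T^d}(G).$$
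Taking $Z=\mathbb T^d$ makes every inequality an equality. Taking $Z$ finite gives the remaining equality of the theorem.

The statement about Cayley graphs is a reformulation. A nonempty base $A$ in a finite group $Z$ is independent in the Cayley graph with connection set $Z\setminus(A-A)$, and its shifts form a homomorphism to that graph. Conversely, if $f$ is a homomorphism from $G$ to a Cayley graph $C$ on $Z$, then every independent set of $C$ is a base with shifts $f$. Finally, $\chi_f(C)=|Z|/\alpha(C)$ because $C$ is vertex-transitive. $\square$

Choosing $L=\lfloor N^{1/(n+1)}\rfloor$ in Lemma 4 also gives the explicit rate
$$0\le\sigma_{\mathbb T}(G)-\sigma_{\mathbb Z_N}(G)\le\frac{n+1}{\lfloor N^{1/(n+1)}\rfloor}.$$

## 3. Non-attainment

Given a base $A$ for a graph $G$, with shifts $f$, put
$$I(x)=\{v\in V(G):x+f(v)\in A\}.$$
We use three immediate facts, here and in Section 4.

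- **(a)** $I(x)$ is independent. Indeed, if $u,v\in I(x)$, then $x+f(u)+f(v)$ lies in both $A+f(u)$ and $A+f(v)$.
- **(b)** $\int|I(x)\cap W|\,d\mu(x)=|W|\,\mu(A)$ for every $W\subseteq V(G)$.
- **(c)** $w\in I(x+f(v))$ if and only if $v\in I(x+f(w))$.

Now let $V=\mathbb Z_5^2$, with standard basis $e_1,e_2$, and let $Q=\{0,1\}^2$. Call the translates of $Q$ *squares*, and call the pairs $\{v,v+e_i\}$ *sides*. A *grid symmetry* is a map $v\mapsto Mv+b$, where $M$ is a signed permutation matrix. The grid symmetries form a group that permutes the squares.

**Lemma 5.** *If the preimage of every square under $\phi:V\to V$ is a square, then $\phi$ is a grid symmetry.*

*Proof.* The function $h(v)=|\phi^{-1}(v)|-1$ sums to zero on every square. That is, $(1+T_1)(1+T_2)h=0$, where $T_i$ translates real functions on $V$ by $e_i$. Each $1+T_i$ is injective, because $T_ig=-g$ implies $g=T_i^5g=-g$. So $h=0$ and $\phi$ is a bijection.

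Thus $\phi$ permutes the squares. It also permutes the sides, since they are the two-point intersections of squares. After composing with a grid symmetry, we may assume that $\phi$ fixes $Q$ pointwise.

Each side lies in exactly two squares. If $\phi$ fixes one of them pointwise, then it acts on the other as a symmetry that fixes a side pointwise, hence as the identity. Moving from square to square shows that $\phi$ is the identity. $\square$

*Proof of Theorem 2.* In each coordinate, an independent set of $G_5$ takes its values among two consecutive residues. So every independent set lies in a square, and (a) and (b) give $25\mu(A)\le4$ for every base $A$. On the other hand, $Q$ is a base in $\mathbb Z_5^2$ with shifts $v\mapsto v$. Theorem 1 now gives $\sigma_{\mathbb T}(G_5)=4/25$.

Suppose that $A\subseteq\mathbb T$ is a base of measure $4/25$. Translate its shifts so that $f(0)=0$. By (a) and (b), $I(x)$ is a square for almost every $x$. Consider the group of periods
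$$P=\{p\in\mathbb T:\mu(A\,\triangle\,(A+p))=0\}.$$

**Claim.** *The map $v\mapsto f(v)+P$ is a group homomorphism $V\to\mathbb T/P$.*

For almost every $x$, all the finitely many sets $I(x+f(u)+f(v))$ are squares. Fix such an $x$, and define $F:V\times V\to V$ by
$$I(x+f(u)+f(v))=F(u,v)+Q.$$
Then $F(u,v)=F(v,u)$. Fact (c), applied at $x+f(u)$, says that
$$F(u,v)\in w-Q\iff v\in F(u,w)+Q.$$
The sets $w-Q$ run through all squares. By Lemma 5,
$$F(u,v)=F(u,0)+M_uv$$
for some signed permutation matrix $M_u$.

By symmetry, $F(u,v)$ is also affine in $u$ for fixed $v$. Since $M_ue_i=F(u,e_i)-F(u,0)$, each entry of $M_u$ is an affine function of $u$. It takes only the values $0,\pm1$, whereas a nonconstant affine function $V\to\mathbb Z_5$ takes all five values. So $M_u$ is a constant matrix $M$, and
$$F(u,v)=F(0,u)+Mv=F(0,0)+M(u+v)=F(0,u+v).$$
Since $y\in A$ exactly when $0\in I(y)$, it follows that
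$$x+f(u)+f(v)\in A\iff x+f(u+v)\in A.$$
This holds for almost every $x$. Hence $f(u)+f(v)-f(u+v)\in P$, which proves the claim.

The homomorphism is injective. If $v\ne0$ were in its kernel, then one of $v$ and $2v$ would be a neighbor $w$ of $0$ with $f(w)\in P$. This is impossible, because $A$ and $A+f(w)$ are disjoint and have positive measure.

Finally, $P$ is closed, because translation is continuous in $L^1$, and we have just seen that $P\ne\mathbb T$. So $P$ is finite and $\mathbb T/P$ is a circle. The equation $5y=0$ has only five solutions in a circle, but the image of $V$ supplies 25. This is a contradiction. $\square$

**Remark (higher dimensions).** For $d\ge2$, define a graph on $\mathbb Z_5^d$ by the same adjacency rule. *It has an optimal base in $\mathbb T^r$ if and only if $r\ge d$.*

To see this, take $Q=\{0,1\}^d$ and replace squares by cubes and $4/25$ by $(2/5)^d$. In Lemma 5, use $d$ factors $1+T_i$ and move from cube to cube across facets. Each facet lies in exactly two cubes, and a symmetry of a cube that fixes a facet pointwise is the identity. The claim and the proof of injectivity are unchanged. So an optimal base in $\mathbb T^r$ embeds $\mathbb Z_5^d$ in $\mathbb T^r/P$. This is a torus of dimension at most $r$, so $r\ge d$. Conversely, if $r\ge d$, then $[0,2/5)^d\times\mathbb T^{r-d}$ is an optimal base, with shifts $v\mapsto(v/5,0)$.

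Thus the dimension asked for in [1, Problem 4] cannot be chosen independently of the graph.

## 4. Separation

The first lemma separates $\chi_g$ from $\chi_f$. It is an analogue for odd cycles of the clique bound in [1, Lemma 8], which also rests on the symmetry (c).

**Lemma 6.** *If $G$ is not 3-colorable and contains a cycle of length $2j+1$, then $\chi_g(G)>2+1/j$.*

*Proof.* Let $n=|V(G)|$, let $W$ be the vertex set of the cycle, and let $w_1,w_2,w_3$ be consecutive on it. Take any base $A\subseteq\mathbb T$ with shifts $f$, and any $x\in\mathbb T$.

The three independent sets $I(x+f(w_i))$ do not cover $G$, so some vertex $v$ lies in none of them. By (c), $I(x+f(v))$ avoids $w_1,w_2,w_3$. The rest of the cycle is a path on $2j-2$ vertices, so this set has at most $j-1$ vertices in $W$. Every independent set has at most $j$ vertices in $W$. Therefore
$$\sum_{u\in V(G)}|I(x+f(u))\cap W|\le nj-1.$$
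Integrating and using (b) gives $n(2j+1)\mu(A)\le nj-1$. Hence
$$\sigma_{\mathbb T}(G)\le\frac{j-1/n}{2j+1}<\frac{j}{2j+1}.\qquad\square$$

The second lemma turns any sufficiently large chromatic number into an exact circular chromatic number. In the product $H\times K_m$, the vertices $(u,i)$ and $(v,i')$ are adjacent when $uv\in E(H)$ and $i\ne i'$. We view a coloring of the product as a vector-valued labeling of $H$, an idea familiar from El-Zahar and Sauer [5].

**Lemma 7.** *If $m\ge2$ and $\chi(H)>m^m$, then $\chi_c(H\times K_m)=m$.*

*Proof.* Projection to $K_m$ gives the upper bound. Let $g$ be a circular coloring with values in $[0,z)$, where $z\le m$. Label each $u\in V(H)$ by the vector
$$(\lfloor g(u,i)\rfloor)_i\in\{0,\dots,m-1\}^m.$$
Since $\chi(H)>m^m$, two adjacent vertices $u,v$ have the same label. Its entries are distinct, because $|g(u,i)-g(v,i')|\ge1$ for $i\ne i'$. So we can name the vertices of $K_m$ as $0,\dots,m-1$ in such a way that $g(u,i)$ and $g(v,i)$ lie in $[i,i+1)$.

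Put $y_i=g(u,i)+g(v,i)$. For $i<i'$,
$$y_{i'}-y_i=\big(g(u,i')-g(v,i)\big)+\big(g(v,i')-g(u,i)\big)\in[2,\,2(z-1)].$$
Summing consecutive differences gives $2(m-1)\le y_{m-1}-y_0\le2(z-1)$, so $z\ge m$. $\square$

The Kneser graph $K(\ell,s)$ has the $s$-subsets of $\{1,\dots,\ell\}$ as vertices, and disjoint sets are adjacent. We need only a weak form of Lovász's bound [8]. For completeness we include a variant of the proofs of Bárány [3] and Greene [6].

**Lemma 8.** *For all $s,t\ge1$, we have $\chi(K(2s+t,s))>t$.*

*Proof.* Color the $s$-sets with colors $1,\dots,t$. Identify $S^t$ with the unit sphere in the space of real polynomials of degree at most $t$, and put
$$F_i(p)=\sum_{S\text{ of color }i}\ \prod_{a\in S}\max\{p(a),0\}.$$
By Borsuk–Ulam, some $p\in S^t$ satisfies $F_i(p)=F_i(-p)$ for all $i$. As $p$ has at most $t$ roots, one of $\pm p$ is positive on some $s$-set, say of color $i$. Then $F_i(p)=F_i(-p)>0$. So $p$ is positive on one set of color $i$ and negative on another. These sets are disjoint, so the coloring is not proper. $\square$

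*Proof of Theorem 3.* Put
$$m=k+2,\qquad t=m^m,\qquad j=t^2,\qquad s=jt,$$
and let
$$H=K(2s+t,s),\qquad X_k=H\times K_m.$$
Lemmas 7 and 8 give $\chi_c(X_k)=k+2$. In particular, $X_k$ is not 3-colorable. Projection is a homomorphism $X_k\to H$.

*The inequality $\chi_f<\chi_g$.* For each point of the ground set, give weight $1/s$ to the family of $s$-sets containing it. This shows that
$$\chi_f(X_k)\le\chi_f(H)\le\frac{2s+t}{s}=2+\frac1j.$$
Now split the ground set into $2j+1$ blocks of size $t$, indexed by $\mathbb Z_{2j+1}$. For $i\in\mathbb Z_{2j+1}$, let $S_i$ be the union of the blocks $ij+1,\dots,ij+j$. These sets are distinct, and $S_i$ is disjoint from $S_{i+1}$, so they form a cycle of length $2j+1$ in $H$. A proper 3-coloring of this cycle lifts it to $X_k$. Lemma 6 gives $\chi_g(X_k)>2+1/j\ge\chi_f(X_k)$.

*The upper bound on $\chi_g$.* Here we use a Hamming ball, as in [1] and, earlier, Kříž [7]. Let $A\subseteq\mathbb Z_2^{2s+t}$ consist of the vectors of weight less than $s$. The indicator vectors of disjoint $s$-sets are at distance $2s$. So $A$ is a base for $H$, with shifts $S\mapsto\mathbf 1_S$.

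By symmetry, $1-2\mu(A)$ is the proportion of vectors with weight in $\{s,\dots,s+t\}$. The standard estimate $\binom{\ell}{i}\le2^\ell/\sqrt\ell$ gives
$$1-2\mu(A)\le\frac{t+1}{\sqrt{2t^3+t}}\le\frac1{\sqrt t}.$$
By Theorem 1,
$$\chi_g(X_k)\le\chi_g(H)\le\frac{2}{1-t^{-1/2}}.$$
The right side is less than $3<k+2$, since $t\ge256$, and it tends to 2 as $k\to\infty$. Together with $\chi_g(X_k)>2$, this completes the proof. $\square$
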